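\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\f}{\varphi}
\newcommand{\e}{\epsilon}
\newcommand{\Mp}{\overline M}
\newcommand{\tp}{\overline T}
\newcommand{\mup}{\overline\mu}
\newcommand{\one}{\mathbf 1}
\newcommand{\En}{\operatorname{En}}
\newcommand{\GK}{\operatorname{GK}}

\title[Sharp averaging and homogenization in infinite measure]
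{Slow-fast systems in infinite measure:\\ sharp averaging and homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a differential equation perturbed by a fast $\Z$- or $\Z^2$-periodic flow, such as the Lorentz gas with finite horizon or the geodesic flow on an abelian cover. We prove a limit theorem for the averaging error when the H\"older norms of the perturbation are square summable over the cells and its cell integrals have finite energy. Such a perturbation need not be integrable. Under square summability, finite energy is necessary, already for Birkhoff integrals. We also treat large perturbations, up to the critical size at which the slow motion converges to a diffusion driven by a local time.
\end{abstract}

\maketitle

\section{Introduction}
We are interested in the slow-fast system
\begin{equation}\label{pert}
\frac{dX^\e_t}{dt}=\bar f(X^\e_t)+f(X^\e_t,\f_{t/\e}(\omega)),\qquad X^\e_0=x_0\in\R^d,
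\end{equation}
where the flow $(\f_t)$ preserves a measure $\nu$ on a space $\M$. We compare $X^\e$ with the solution $W_t=W_t(x_0)$ of $\dot W=\bar f(W)$, $W_0=x_0$. If $\nu$ is finite, the flow is chaotic and $f(x,\cdot)$ is centered, then $X^\e-W$ has order $\sqrt\e$ and is asymptotically Gaussian \cite{Kh,Ki,P02}. If moreover $f$ is multiplied by $\e^{-1/2}$, then $X^\e$ itself converges to a diffusion \cite{KM}. This is called homogenization.

For dynamical systems with infinite measure, the study of \eqref{pert} was started by Phalempin \cite{Ph1,Ph2}. His flows are the $\Z$-periodic Lorentz gas with finite horizon and the geodesic flow on a $\Z$-cover of a compact negatively curved surface. Their phase space is a union of cells $\M_m$, $m\in\Z$. The main theorem of \cite{Ph2} concerns centered perturbations. It gives the limit law of $\e^{-3/4}(X^\e-W)$ when $\bar f$ and $f$ are $C^2_b$ in $x$, the H\"older constants of $f(x,\cdot)$ on the cells have a bounded sum, $\int f(x,\cdot)\,d\nu=0$, and
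\begin{equation}\label{old}
\sup_x\sum_{m\in\Z}(1+|m|)^{s}\sup_{\M_m}\big(|f(x,\cdot)|+|D_1f(x,\cdot)|\big)<\infty\quad\text{for some }s>2 .
\end{equation}

We replace \eqref{old} by a sharp condition, we treat $\Z^\kappa$-periodic flows for both recurrent ranks $\kappa\in\{1,2\}$, and we prove homogenization. We first state the results for the Lorentz gas and the geodesic flow (see Section~\ref{secex}), with $\nu(\M_m)=1$.

Fix $\eta\in(0,1]$. For $f:\M\to\R$, let $\|f\|_m$ be the $\eta$-H\"older norm of $f$ on $\M_m$ and let $c_m(f)=\int_{\M_m}f\,d\nu$. When $\sum_m\|f\|_m^2<\infty$, we define the \textbf{energy} and the norm of $f$ by
\begin{equation}\label{energy}
\En(f)=\int_{[-\pi,\pi]^\kappa}\Big|\sum_{m\in\Z^\kappa}c_m(f)e^{iu\cdot m}\Big|^2\frac{du}{|u|^2},\qquad
\|f\|_\EE^2=\sum_{m\in\Z^\kappa}\|f\|_m^2+\En(f).
\end{equation}
Let $\EE$ be the Banach space of the $f$ with $\|f\|_\EE<\infty$. Let $(M,\mu)$ be the Poincar\'e section, $t_n$ the time of its $n$-th crossing and $\bar\tau$ the mean time between crossings. We will see that
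\begin{equation}\label{Gamma}
\Gamma(f,g)=\lim_{n\to\infty}\frac1{n\bar\tau}\int_M\iint_{0<r<s<t_n}f\circ\f_r\;g\circ\f_s\,dr\,ds\,d\mu
\end{equation}
is a continuous bilinear form on $\EE$. For the vector valued $f$ of \eqref{pert}, we set
\[
a_{ij}(x)=\Gamma(f_i,f_j)+\Gamma(f_j,f_i),\qquad b_i(x)=\sum_{j=1}^d\Gamma(f_j,\partial_{x_j}f_i),
\]
all functions being taken at $(x,\cdot)$. Let $\Sigma$ be the diffusion matrix of the cell label along the flow. The normalization $\theta=\theta_\e$, the time interval $J$ and the \textbf{local time} $(L_t)_{t\in J}$ are as follows.
\begin{itemize}
\item If $\kappa=1$, then $\theta=\e^{1/4}$, $J=[0,\infty)$, and $L$ is the occupation density at $0$ of a Brownian motion of variance $\Sigma$.
\item If $\kappa=2$, then $\theta=|\log\e|^{-1/2}$, $J=(0,\infty)$, and $L_t=L_1$ for all $t\in J$, where $L_1$ is exponential with mean $(2\pi\sqrt{\det\Sigma})^{-1}$.
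\end{itemize}
Below, $B$ is a standard $d$-dimensional Brownian motion independent of $L$. A family \textbf{converges strongly} if it converges in distribution, as $\e\to0$, under every probability $\PP\ll\nu$. Spaces of continuous paths carry the locally uniform topology.

\begin{thm}[Averaging]\label{thmA}
Assume that $\bar f\in C^1_b(\R^d,\R^d)$ and that $x\mapsto f(x,\cdot)$ belongs to $C^1_b(\R^d,\EE^d)$. Then $(\theta/\e)(X^\e-W)$ converges strongly in $C(J)$ to the process $Y$ given by
\begin{align*}
dY_t&=D\bar f(W_t)Y_t\,dt+\sqrt{a(W_t)}\,dB_{L_t},& Y_0&=0,&&\text{if }\kappa=1,\\
dY_t&=D\bar f(W_t)Y_t\,dt,& Y_{0^+}&=\sqrt{a(x_0)}\,B_{L_1},&&\text{if }\kappa=2.
\end{align*}
\end{thm}

This contains the theorem of \cite{Ph2} recalled above (Remark~\ref{remold}). The energy condition cannot be weakened, even when $\bar f=0$ and $f$ does not depend on $x$.

\begin{thm}[Necessity of finite energy]\label{thmB}
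Let $f:\M\to\R$ satisfy $\sum_m\|f\|_m^2<\infty$. The following are equivalent:
\begin{itemize}
\item[(i)] $\En(f)<\infty$;
\item[(ii)] $\big(\theta\int_0^{t/\e}f\circ\f_s\,ds\big)_t$ converges strongly in $C(J)$;
\item[(iii)] $\theta\int_0^{1/\e}f\circ\f_s\,ds$ is tight under $\nu|_{\M_0}$ as $\e\to0$.
\end{itemize}
\end{thm}

\begin{rem}[Integrable observables]\label{remint}
The integral of $|e^{iu\cdot m}-1|^2|u|^{-2}$ has order $|m|$ if $\kappa=1$ and $\log(1+|m|)$ if $\kappa=2$. By Minkowski's inequality, if $\int f\,d\nu=0$, then $\|f\|_\EE$ is dominated by
\[
\sum_m(1+|m|)^{1/2}\|f\|_m\quad(\kappa=1),\qquad \sum_m(\log(2+|m|))^{1/2}\|f\|_m\quad(\kappa=2).
\]
The exponent $1/2$, to be compared with $s>2$ in \eqref{old}, is optimal in both cases. Indeed, take $f$ constant on cells with zero integral and, for $|m|\ge2$, $c_m=\operatorname{sgn}(m)|m|^{-3/2}$ if $\kappa=1$ and $c_m=|m|^{-2}(\log|m|)^{-3/2}$ if $\kappa=2$. Near $0$, the modulus of the series in \eqref{energy} dominates $|u|^{1/2}$, respectively $|\log|u||^{-1/2}$. So $\En(f)=\infty$, and tightness fails.
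\end{rem}

\begin{rem}[Non integrable observables]
For the Lorentz gas, let $q\in\R^\kappa$ be the unbounded component of the position. Suppose that $f$ has zero mean over the velocities at each position and that $\sum_m\|f\|_m^2<\infty$. For finitely supported $\psi$, we have $\int f\,\psi(\lfloor q\rfloor)\,d\nu=0$. Since $\lfloor q\rfloor-m$ is uniformly bounded on $\M_m$, this gives $|\sum_mc_m(f)\psi(m)|\le C\|\nabla\psi\|_{\ell^2}$, and $f\in\EE$ by duality. Thus $\|f\|_m=O(|m|^{-\alpha})$ with $\alpha>\kappa/2$ is enough.

The value $\alpha=\kappa/2$ is not. Let $f$ be the derivative along the flow of $(1+q^2)^{1/4}$ if $\kappa=1$, and of $\log(1+|q|^2)$ if $\kappa=2$. By the central limit theorem for $q$, the variable $\theta\int_0^{1/\e}f\circ\f_s\,ds$ has a positive limit in the first case and tends to $+\infty$ in the second, whereas the limits in Theorem~\ref{thmA} are symmetric.
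\end{rem}

Our last result concerns the equation
\begin{equation}\label{pert2}
\frac{dX^\e_t}{dt}=\bar f(X^\e_t)+\delta_\e\,\frac{\theta}{\e}\,f(X^\e_t,\f_{t/\e}(\omega)),\qquad X^\e_0=x_0,
\end{equation}
with $\delta_\e>0$. Equation \eqref{pert} is the case $\delta_\e=\e/\theta$.

\begin{thm}[Large perturbations and homogenization]\label{thmC}
Assume that $\bar f\in C^4_b(\R^d,\R^d)$ and that $x\mapsto f(x,\cdot)$ belongs to $C^{d+4}_b(\R^d,\EE^d)$. Let $X^\e$ solve \eqref{pert2}.
\begin{itemize}
\item If $\delta_\e\to0$, at any speed, then $(X^\e-W)/\delta_\e$ converges strongly in $C(J)$ to the process $Y$ of Theorem~\ref{thmA}.
\item If $\delta_\e=1$, then $X^\e$ converges strongly in $C(J)$ to a process $X$. For $\kappa=1$,
\[
dX_t=\bar f(X_t)\,dt+b(X_t)\,dL_t+\sqrt{a(X_t)}\,dB_{L_t},\qquad X_0=x_0 .
\]
For $\kappa=2$, $X_t=W_t(\mathcal X_{L_1})$, where $d\mathcal X_\ell=b(\mathcal X_\ell)\,d\ell+\sqrt{a(\mathcal X_\ell)}\,dB_\ell$ and $\mathcal X_0=x_0$.
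\end{itemize}
\end{thm}

Stochastic integrals are in the sense of It\^o. When $\kappa=2$, the slow variable makes one random jump at time $0$ and then follows the unperturbed equation.

For Birkhoff sums of random walks, diffusions and Harris chains, limit laws like those of Theorem~\ref{thmA} are classical \cite{Do,KK,Ch}; for Brownian motion, the variance is an energy of the form \eqref{energy}. For dynamical systems, the local time was studied in \cite{DSV} and centered observables in \cite{Th,PT20,PT21,P23}. The weakest explicit decay conditions that we know of are due to P\`ene and Thomine, again for Birkhoff sums. They ask for summability with the weights of Remark~\ref{remint} and an exponent larger than $1/2$ (\cite{PT20} for $\kappa=1$, \cite{PT21} for $\kappa=2$). When the fast motion is a one-dimensional null recurrent diffusion, analogues of Theorems~\ref{thmA} and~\ref{thmC} were obtained by Pajor-Gyulai and Salins \cite{PS}. We do not treat infinite horizon, and we do not claim that $C^{d+4}$ is optimal.

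Several ideas in the proofs are borrowed. Finite energy plays the role of the $H^{-1}$ condition of Kipnis and Varadhan \cite{KV}. The use of rough paths follows Kelly and Melbourne \cite{KM}. Forward and backward martingales go back to Lyons and Zheng \cite{LZ}, and were used for rough path estimates of stationary Markov processes in \cite{DOP}. The main steps specific to this paper are such a decomposition for periodic hyperbolic systems, controlled by the energy (Proposition~\ref{propdec}), and the converse of Section~\ref{secnec}.

Section~\ref{secex} describes the examples, and Section~\ref{secgen} states the general results, including an iterated invariance principle. This principle is proved in Sections~\ref{secvar} and~\ref{secwip}. Section~\ref{secode} applies it to differential equations, and Section~\ref{secnec} proves the converse.

\section{Examples}\label{secex}
Both flows are suspensions over a $\Z^\kappa$-extension $(M,T,\mu)$ of an invertible probability preserving system $(\Mp,\tp,\mup)$. The step function $\phi$ is bounded and centered, and the roof function $\tau$ is bounded above and away from $0$. The cell $\M_m$ is the part of the suspension above $\Mp\times\{m\}$.

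\subsection{Periodic Lorentz gas with finite horizon}
A particle moves at unit speed, with elastic reflections, among a locally finite $\Z^2$-periodic family of convex obstacles in $\R^2$. The obstacles have disjoint closures and $C^3$ boundaries of positive curvature, and every line meets one of them. This is the case $\kappa=2$; the case $\kappa=1$ is its quotient by $\{0\}\times\Z$. The map $T$ is the collision map, and it is conservative and ergodic (see \cite{Ph2,PT21} and the references there). Let $\mathcal S_0$ be the set of grazing collisions. For $k\le l$, let $\xi_k^l$ be the partition into connected components of $\Mp\setminus\bigcup_{j=k}^l\tp^{-j}\mathcal S_0$.

\subsection{Geodesic flow on periodic negatively curved surfaces}
Here $\M$ is the unit tangent bundle of a connected $\Z^\kappa$-cover of a compact negatively curved surface. The Liouville measure is conservative and ergodic \cite{Gu}. A Markov section \cite{Bo} identifies $(\Mp,\tp,\mup)$ with a mixing subshift of finite type with a Gibbs measure, and $\phi$ depends only on the coordinates $0$ and $1$ (see also \cite{Ph2,PT20}). Let $\xi_k^l$ be the partition by the coordinates $k,\dots,l$.

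\medskip
In both examples there is $\beta_0<1$ with the following property \cite{CM,Bo}. If $\omega,\omega'$ lie in the same atom of $\xi_{-j}^{j+1}$ and $0\le s<\min(\tau(\omega),\tau(\omega'))$, then
\begin{equation}\label{reg}
|\tau(\omega)-\tau(\omega')|+\operatorname{dist}\big(\f_s(\omega,m),\f_s(\omega',m)\big)\le C\beta_0^j .
\end{equation}

\section{General results for $\Z^\kappa$-periodic flows}\label{secgen}
\subsection{General model}
Fix $\kappa\in\{1,2\}$ and $\beta\in(0,1)$, and let $\mathbb T=\R/2\pi\Z$.

\begin{hyp}\label{H0}
The system $(\Mp,\tp,\mup)$ is invertible and probability preserving, $\phi:\Mp\to\Z^\kappa$ is bounded, and $\tau:\Mp\to\R$ is measurable with $0<\inf\tau\le\sup\tau<\infty$. The map $T(\omega,m)=(\tp\omega,m+\phi(\omega))$ on $M=\Mp\times\Z^\kappa$ is conservative and ergodic for the product $\mu$ of $\mup$ and the counting measure. The flow is its suspension by $\tau$, with $\nu=\bar\tau^{-1}\mu\otimes\mathrm{Leb}$ and $\bar\tau=\mup(\tau)$. There are countable partitions $\xi_k^l$ of $\Mp$, which become finer as $[k,l]$ grows, such that $\tp^{-1}\xi_k^l=\xi_{k+1}^{l+1}$ and $\phi$ is $\xi_0^1$-measurable.
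\end{hyp}

The \textbf{reversed system} is obtained by replacing $(\tp,\phi,\xi_k^l)$ by $(\tp^{-1},-\phi\circ\tp^{-1},\xi_{-l}^{-k})$. Objects attached to it carry a prime.

\begin{hyp}\label{H1}
There are $\gamma\in(1,\beta^{-1/2})$ and a positive definite matrix $\Sigma$ such that the following holds for the system and for the reversed system.

The system $(\Mp,\xi_0^\infty,\tp,\mup)$ is a factor of a probability preserving system $(\Delta,T_\Delta,\mu_\Delta)$ with transfer operator $P$. We view $\xi_0^\infty$-measurable functions as functions on $\Delta$ and put $P_u=P(e^{iu\cdot\phi}\,\cdot)$. There is a Banach space $\mathcal B\hookrightarrow L^2(\mu_\Delta)$ such that:
\begin{itemize}
\item[(a)] every bounded $\xi_0^j$-measurable $\Phi$ satisfies $\|\Phi\|_{\mathcal B}\le C\gamma^j\|\Phi\|_\infty$ and $\|P^j\Phi\|_{\mathcal B}\le C\|\Phi\|_\infty$;
\item[(b)] $u\mapsto P_u$ is $C^\infty$ from $\mathbb T^\kappa$ to $\mathcal L(\mathcal B)$, and $P^n\to\mu_\Delta(\cdot)\one$ in $\mathcal L(\mathcal B)$;
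\item[(c)] $I-P_u$ is invertible for $u\ne0$, and the spectral radius of $P_u$ is at most $1$, with equality for finitely many $u$ only;
\item[(d)] near $0$, the leading eigenvalue of $P_u$ is $\lambda_u=1-\frac{\bar\tau}2\,\Sigma u\cdot u+O(|u|^3)$.
\end{itemize}
\end{hyp}

Let $E_j=\E_{\mup}[\,\cdot\,|\,\xi_{-j}^{j+1}]$. Let $\mathcal H$ be the space of functions on $\Mp$ with finite norm
\[
\|\Phi\|_{\mathcal H}=\|\Phi\|_\infty+\sup_{j\ge0}\beta^{-j}\|\Phi-E_j\Phi\|_\infty .
\]
To functions $f,g$ on $\M$ we associate the functions $F=\int_0^\tau f\circ\f_s\,ds$ and $G=\int_0^\tau g\circ\f_s\,ds$ on $M$. From now on, $\EE$ is defined by \eqref{energy} with
\begin{equation}\label{absnorm}
\|f\|_m=\sup_{\M_m}|f|+\|F(\cdot,m)\|_{\mathcal H}.
\end{equation}

\begin{thm}\label{thmgen}
Under Hypotheses~\ref{H0} and~\ref{H1}, Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC} hold with the norms \eqref{absnorm}.
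\end{thm}

\begin{proof}[Application to the examples]
Take $\beta=\beta_0^\eta$. By \eqref{reg}, the norm \eqref{absnorm} is dominated by the H\"older norm. It remains to check Hypothesis~\ref{H1}.

For the Lorentz gas, $\Delta$ is Young's mixing quotient tower and $\mathcal B$ is her weighted Lipschitz space \cite{Y}. The parameter $\gamma^{-1}$ of the symbolic metric can be taken arbitrarily close to $1$, and the weight small enough that $\mathcal B\hookrightarrow L^2$. Items (b)--(d) are due to Young and to Sz\'asz and Varj\'u \cite{SV}, the spectral radius being less than $1$ for all $u\neq0$. See \cite{P19} and \cite[Hypothesis 3.1 and Remark 3.3]{Ph1} for these facts. A $\xi_0^j$-measurable function takes the same value at points of $\Delta$ that are not separated by time $j$. This gives the first bound in (a), and the second one by bounded distortion. Reversing the velocities conjugates the system to the reversed system.

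For the geodesic flow, in either direction of time, $\Delta$ is the one-sided shift and $\mathcal B$ is a space of H\"older functions of small exponent. Items (a) and (b) are classical. The spectral radius of $P_u$ is at most $1$, and $e^{it}$ is in its spectrum if and only if $e^{iu\cdot\phi}$ is cohomologous to $e^{it}$ \cite[Chapter 4]{PP}. The ergodicity of $T$ excludes $e^{it}=1$ for $u\ne0$. It also prevents $u\cdot\phi$ from being a coboundary, which gives (d). The $u$ with spectral radius $1$ form a closed subgroup in which $0$ is isolated, so they are finitely many.
\end{proof}

\begin{rem}\label{remold}
The assumptions of \cite{Ph2}, with H\"older exponent $\eta$, imply those of Theorem~\ref{thmA} with exponent $\eta/20$. Indeed, Landau's inequality for $x\mapsto f(x,\omega)-f(x,\omega')$ shows that $D_1f(x,\cdot)$ is uniformly $\eta/2$-H\"older on the cells. The function $g=D_1f(x,\cdot)-D_1f(y,\cdot)$ has zero integral, and $\sup_{\M_m}|g|\le C\min(|x-y|,(1+|m|)^{-2})$. By interpolation, its $\eta/20$-H\"older norm on $\M_m$ is at most
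\[
C\big(\sup\nolimits_{\M_m}|g|\big)^{0.9}\le C|x-y|^{0.09}(1+|m|)^{-1.62}.
\]
By Remark~\ref{remint}, $\|g\|_\EE\le C|x-y|^{0.09}$. In the same way, $f(x,\cdot)$ and $D_1f(x,\cdot)$ are bounded in $\EE$.
\end{rem}

\subsection{Iterated invariance principle}
We write
\[
I_{s,t}f=\int_s^tf\circ\f_r\,dr,\qquad \mathbb I_{s,t}(f,g)=\int_s^t(I_{s,r}f)\,g\circ\f_r\,dr .
\]
For vector valued functions, products are tensor products and $\Gamma(g,g)=(\Gamma(g_i,g_j))_{i,j}$. For a two-parameter family $\Xi$, let
\[
V^q_S(\Xi)=\sup_{0\le s_0<s_1<\dots<s_k\le S}\Big(\sum_i|\Xi_{s_i,s_{i+1}}|^q\Big)^{1/q}.
\]
Paths are identified with their increments. We fix $p\in(2,3)$.

Let $g_*$ be the probability density on $\M$ that is proportional to $2^{-|m|}$ on $\M_m$. The clock $L^\e_t=\theta^2I_{0,t/\e}\,g_*$ is almost surely a homeomorphism of $[0,\infty)$. We read Birkhoff integrals on this clock, by setting
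\[
B^\e_{L^\e_s,L^\e_t}f=\theta I_{s/\e,t/\e}f,\qquad \mathbb B^\e_{L^\e_s,L^\e_t}(f,g)=\theta^2\,\mathbb I_{s/\e,t/\e}(f,g).
\]

\begin{thm}\label{thmwip}
Assume Hypotheses~\ref{H0} and~\ref{H1}. Then \eqref{Gamma} defines a continuous bilinear form on $\EE$, and the following holds.
\begin{itemize}
\item[(a)] Let $\PP\ll\nu$ be a probability and $S,\alpha>0$. There are a constant $C$ and events $\Omega_\e$ such that, for small $\e$, $\PP(\Omega_\e)\ge1-\alpha$ and, for all $f,g\in\EE$,
\[
\E_\PP\big[\one_{\Omega_\e}V^p_S(B^\e f)^2\big]\le C\|f\|_\EE^2,\qquad
\E_\PP\big[\one_{\Omega_\e}V^{p/2}_S(\mathbb B^\e(f,g))\big]\le C\|f\|_\EE\|g\|_\EE .
\]
\item[(b)] Let $g\in\EE^k$. Then $\big(B^\e_{0,\cdot}\,g,\ \mathbb B^\e_{0,\cdot}(g,g),\ L^\e\big)$ converges strongly, in $C([0,\infty))^2\times C(J)$, to $(\mathsf B,\mathbb B,L)$. Here $\mathsf B$ is a Brownian motion independent of $L$, with covariance $\Gamma(g,g)+\Gamma(g,g)^{\top}$, and
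\[
\mathbb B_\ell=\int_0^\ell\mathsf B\otimes d\mathsf B+\ell\,\Gamma(g,g).
\]
\end{itemize}
\end{thm}

Hypotheses~\ref{H0} and~\ref{H1} are assumed in the rest of the paper.

\section{Variation estimates for Birkhoff integrals}\label{secvar}
Let $Z_n$ be the $\Z^\kappa$-coordinate of $T^n$. Let $\mathcal F_n$ be the $\sigma$-algebra on $M$ generated by $\xi_{-\infty}^n$ and $Z_n$, and $\mathcal G_n$ the one generated by $\xi_n^\infty$ and $Z_n$. Thus $\mathcal F_n=T^{-n}\mathcal F_0$ increases and $\mathcal G_n=T^{-n}\mathcal G_0$ decreases. The spaces of forward and backward martingale differences are
\[
\mathcal N^+=L^2(\mathcal F_1,\mu)\ominus L^2(\mathcal F_0,\mu),\qquad \mathcal N^-=L^2(\mathcal G_0,\mu)\ominus L^2(\mathcal G_1,\mu).
\]
We put $\partial\chi=\chi\circ T-\chi$ and
\[
S_{k,l}F=\sum_{k\le j<l}F\circ T^j,\qquad \mathbb S_{k,l}(F,G)=\sum_{k\le i<j<l}F\circ T^i\;G\circ T^j,
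\]
with $S_n=S_{0,n}$ and $\mathbb S_n=\mathbb S_{0,n}$. In particular $t_n=S_n\tau$.

\subsection{Fourier analysis}
For $F\in L^2(\mu)$, let $\hat F(u)=\sum_mF(\cdot,m)e^{iu\cdot m}$. Composition with $T$ becomes the operator $\K_u\Phi=e^{-iu\cdot\phi}\,\Phi\circ\tp$. The transfer operator $\mathcal P$ of the extension $\Delta\times\Z^\kappa$ becomes $P_u$.

Let $u\mapsto Q_u$ be a smooth map from $\mathbb T^\kappa$ to the bounded operators from $\mathcal H$ to a Hilbert space. Its Fourier coefficients are summable in norm. Plancherel's identity and Young's convolution inequality therefore give, whenever $\sum_m\|f\|_m<\infty$,
\begin{equation}\label{mult}
\int_{\mathbb T^\kappa}\|Q_u\hat F(u)\|^2\,du\le C_Q\sum_m\|f\|_m^2 .
\end{equation}

By perturbation theory, there is a ball $\U$ centered at $0$ such that $P_u^n=\lambda_u^n\Pi_u+O(\vartheta^n)$ near $\overline\U$. Here $\vartheta<1$, and $\Pi_u$ is a smooth family of rank one projections with $\Pi_0=\mu_\Delta(\cdot)\one$. We use the same ball for the reversed system, and we take it as small as needed. Let $\varrho\in C_c^\infty(\U)$ be real, even and equal to $1$ near $0$. By Hypothesis~\ref{H1}(c),
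\begin{equation}\label{resolv}
(I-P_u)^{-1}=\frac{\varrho(u)}{1-\lambda_u}\,\Pi_u+R_u\qquad(u\ne0),
\end{equation}
where $u\mapsto R_u\in\mathcal L(\mathcal B)$ is smooth on the whole torus.

\begin{lem}\label{lemdense}
Let $\EE_0$ be the space of the $f$ such that $\sum_m\|f\|_m<\infty$ and $\hat F$ vanishes near $0$. Then $\EE_0$ is dense in $\EE$.
\end{lem}
\begin{proof}
Let $\varrho_\delta$ be the sequence of Fourier coefficients of $\varrho(\cdot/\delta)$, and let $*$ denote convolution in the cell label. As $\delta\to0$, $\varrho_\delta$ is bounded in $\ell^1$ and tends to $0$ in $\ell^2$. Hence $\sum_m\|\varrho_\delta*f\|_m^2\to0$, first for $f$ supported in finitely many cells, then for all $f\in\EE$. Also $\En(\varrho_\delta*f)\to0$ by dominated convergence. So $f-\varrho_\delta*f\to f$ in $\EE$.

For fixed $\delta$, we have $\|h-\varrho_\delta*h\|_\EE^2\le C_\delta\sum_m\|h\|_m^2$ for every $h$. Thus $f-\varrho_\delta*f$ is the limit of $f_n-\varrho_\delta*f_n\in\EE_0$, where $f_n$ is the restriction of $f$ to the cells $|m|\le n$.
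\end{proof}

\subsection{Forward and backward martingales}
\begin{prop}\label{propdec}
There is a constant $C$ such that every $f\in\EE_0$ admits the following decompositions.
\begin{itemize}
\item[(a)] $F=F^++\partial\chi^+=F^-+\partial\chi^-$, where $F^+$ is $\mathcal F_0$-measurable, $F^-$ is $\mathcal G_0$-measurable, and $\|\chi^\pm\|_2\le C\|f\|_\EE$.
\item[(b)] $F=\zeta+\partial\chi$, where $\zeta\in\mathcal N^+$ and $\chi\in L^2(\mu)$.
\item[(c)] $F=\zeta^++\zeta^-+\partial\tilde\chi$, where $\zeta^\pm\in\mathcal N^\pm$ and $\|\zeta^+\|_2+\|\zeta^-\|_2+\|\tilde\chi\|_2\le C\|f\|_\EE$.
\end{itemize}
\end{prop}
No uniform bound is claimed in (b). The purpose of the second martingale in (c) is to obtain one.
\begin{proof}
We may work with complex functions and take real parts at the end. Put $\mathsf d_0=E_0$, $\mathsf d_j=E_j-E_{j-1}$, and
\[
A_u=\sum_{j\ge0}\K_u^{j}\,\mathsf d_j,\qquad \mathcal C_u=\sum_{j\ge0}\sum_{i=0}^{j-1}\K_u^i\,\mathsf d_j .
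\]
The function $\K_u^j\mathsf d_j\Phi$ is $\xi_0^{2j+1}$-measurable, and its derivatives of order $k$ in $u$ are bounded by $C_k(1+j)^k\beta^j\|\Phi\|_{\mathcal H}$. Since $\gamma^2\beta<1$, Hypothesis~\ref{H1}(a) shows that $A_u\in\mathcal L(\mathcal H,\mathcal B)$ is smooth in $u$. So is $\mathcal C_u\in\mathcal L(\mathcal H,L^2(\mup))$, and $A_u-I=(\K_u-I)\mathcal C_u$. The same statements hold, with $\mathcal B'$ in place of $\mathcal B$, for
\[
A'_u=\sum_{j\ge0}\K_u^{-j-1}\mathsf d_j,\qquad \mathcal C'_u=-\sum_{j\ge0}\sum_{i=1}^{j+1}\K_u^{-i}\,\mathsf d_j .
\]
Now (a) follows from \eqref{mult}, with $\hat F^-=A_u\hat F$ and $\hat F^+=A_u'\hat F$.

Next we use Gordin's argument \cite{Go}. Let $\hat G$ be bounded with values in $\mathcal H$ and vanish near $0$. Define $h\in L^2(\Delta\times\Z^\kappa)$ by $\hat h=(I-P_u)^{-1}A_u\hat G$. Let $h_1$ and $h_2$ be the conditional expectations of $h$ and $\mathcal Ph$ given $\mathcal G_0$. By duality, $h_2\circ T=\E[h_1|\mathcal G_1]$. The function $h-\mathcal Ph$ has Fourier transform $A_u\hat G$, so it is $\mathcal G_0$-measurable and equals $h_1-h_2=(h_1-h_2\circ T)+\partial h_2$. Therefore
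\begin{equation}\label{gordin}
G=\zeta^-+\partial\chi,\quad\zeta^-\in\mathcal N^-,\quad
\|\zeta^-\|_2^2+\|\chi\|_2^2\le C\int\big(\|(I-P_u)^{-1}A_u\hat G\|_2^2+\|\mathcal C_u\hat G\|_2^2\big)\,du .
\end{equation}
The reversed system gives the same statement with $\mathcal N^+$ and the primed operators. (Its martingale difference lies in $\mathcal N^+\circ T^{-1}$, and composing it with $T$ changes it by a coboundary.) This proves (b).

For (c), we split $F$ into two parts, each of which avoids the pole in \eqref{resolv} for one direction of time. For $u\in\U$, consider the linear forms on $\mathcal H$
\[
\pi_u^-=\mu_\Delta\circ\Pi_uA_u,\qquad \pi_u^+=\mu_\Delta'\circ\Pi_u'A_u' .
\]
Their kernels are those of $\Pi_uA_u$ and $\Pi'_uA'_u$, because the projections have rank one and $\U$ is small. On $\xi_0^1$-measurable functions, $A_u=I$ and $A'_u=\K_u^{-1}$. Put $e_u=\K_u\one=e^{-iu\cdot\phi}$. From $P_ue_u=\one$ and $P'_u\K_u^{-1}\one=\one$ we get
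\[
\lambda_u\pi_u^-(e_u)=\pi_u^-(\one),\qquad \lambda'_u\pi_u^+(\one)=\pi_u^+(e_u).
\]
Hence $w_u=e_u-\lambda'_u$ satisfies
\[
\|w_u\|_{\mathcal H}\le C|u|,\qquad \pi_u^+(w_u)=0,\qquad |\pi_u^-(w_u)|=|\lambda_u^{-1}-\lambda_u'|\,|\pi_u^-(\one)|\ge c|u|^2,
\]
the last bound coming from Hypothesis~\ref{H1}(d). Define $F_2$ and $F_1=F-F_2$ by
\[
\hat F_2(u)=\one_\U(u)\,\frac{\pi_u^-(\hat F(u))}{\pi_u^-(w_u)}\,w_u .
\]
Then $\pi_u^-(\hat F_1)=\pi_u^+(\hat F_2)=0$ on $\U$.

Since $\pi_0^-=\mup$, we can write $\pi_u^-=\mup+\sum_iu_iQ^i_u$ on $\U$, with $Q^i$ smooth on the torus. Moreover $\mup(\hat F(u))=\bar\tau\sum_mc_m(f)e^{iu\cdot m}$. By \eqref{mult},
\begin{equation}\label{F2}
\int\|\hat F_2(u)\|_{\mathcal H}^2\,du\le C\int_\U\frac{|\pi_u^-(\hat F(u))|^2}{|u|^2}\,du\le C\|f\|_\EE^2 .
\end{equation}
By \eqref{resolv}, $(I-P_u)^{-1}A_u\hat F_1=R_uA_u(\hat F-\hat F_2)$ and $(I-P'_u)^{-1}A'_u\hat F_2=R'_uA'_u\hat F_2$. We apply \eqref{gordin} to $F_1$ and its reversed version to $F_2$. The terms containing $\hat F$ are bounded by \eqref{mult}, and those containing $\hat F_2$ by \eqref{F2}. This proves (c).
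\end{proof}

\subsection{Variation norms}
We recall the inequalities of L\'epingle and of Friz and Zorin-Kranich \cite[Theorem 1.1 and the discussion after it]{FZ}, combined with Doob's inequality.

\begin{fact}\label{factFZ}
Let $(x_i)_{0\le i\le n}$ be an adapted process and $(y_i)_{0\le i\le n}$ a martingale with $y_0=0$. Let $\Xi_{k,l}=\sum_{k\le i<l}(x_i-x_k)(y_{i+1}-y_i)$. Then
\[
\|V^p_n(y)\|_2\le C_p\|y_n\|_2,\qquad \|V_n^{p/2}(\Xi)\|_1\le C_p\|V^p_n(x)\|_2\,\|y_n\|_2 .
\]
\end{fact}
These bounds hold under $\mu$ for the filtrations $(\mathcal F_i)_i$ and $(\mathcal G_{n-i})_i$. Indeed, one applies them on each set $\{Z_0=m\}$, respectively $\{Z_n=m\}$, and sums over $m$ with the Cauchy--Schwarz inequality.

\begin{prop}\label{propvar}
For all $f,g\in\EE$ and $n\ge1$,
\[
\int_MV^p_{t_n}(If)^2\,d\mu\le Cn\|f\|_\EE^2,\qquad \int_MV^{p/2}_{t_n}(\mathbb I(f,g))\,d\mu\le Cn\|f\|_\EE\|g\|_\EE .
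\]
The same bounds hold with $(\nu,t,t)$ in place of $(\mu,t_n,n)$, for $t\ge1$.
\end{prop}
\begin{proof}
Let $F_*=I_{0,\tau}|f|$, so that $\|F_*\|_2\le C\|f\|_\EE$. The integrands are at most $(S_nF_*)^2$ and $S_nF_*\,S_nG_*$. So, for fixed $n$, the left sides are continuous in $(f,g)$, and we may assume $f,g\in\EE_0$. Put
\[
[F]=\sup_nn^{-1/2}\|V^p_n(SF)\|_2\ge\|F\|_2,\qquad [F,G]=\sup_nn^{-1}\|V_n^{p/2}(\mathbb S(F,G))\|_1 .
\]
Fact~\ref{factFZ} gives $[\zeta]\le C\|\zeta\|_2$ for $\zeta\in\mathcal N^\pm$, and $V^p\le V^2$ gives $[\partial\chi]\le3\|\chi\|_2$. By Proposition~\ref{propdec}(a) and (c), $[F]$ and $[F^\pm]$ are at most $C\|f\|_\EE$.

For any functions $F,G,\chi$ we have
\begin{align*}
\mathbb S_{k,l}(F,G)+\mathbb S_{k,l}(G,F)&=S_{k,l}F\;S_{k,l}G-S_{k,l}(FG),\\
\mathbb S_{k,l}(\partial\chi,G)&=S_{k,l}(\chi G)-\chi\circ T^k\;S_{k,l}G .
\end{align*}
By H\"older's inequality, these identities imply
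\begin{equation}\label{rules}
[F,G]\le[G,F]+2[F][G],\qquad[\partial\chi,G]\le2\|\chi\|_2[G].
\end{equation}
Write $G=\zeta^++\zeta^-+\partial\tilde\chi$ as in Proposition~\ref{propdec}(c). Fact~\ref{factFZ}, in the two directions of time, gives
\[
[F^+,\zeta^+]\le C[F^+]\,\|\zeta^+\|_2,\qquad[\zeta^-,F^-]\le C[F^-]\,\|\zeta^-\|_2 .
\]
With \eqref{rules}, each term on the right side of
\[
[F,G]\le[F^+,\zeta^+]+[\partial\chi^+,\zeta^+]+[F^-,\zeta^-]+[\partial\chi^-,\zeta^-]+[F,\partial\tilde\chi]
\]
is thus at most $C\|f\|_\EE\|g\|_\EE$.

We pass to the flow. Call an interval short if it lies in some $[t_k,t_{k+1}]$. On such an interval, $|\mathbb I(f,g)|\le I|f|\,I|g|$. For non overlapping short intervals in $[0,t_n]$, the sum of the $(I|f|)^2$ is at most $q_f^2:=S_n(F_*^2)$. Any other interval consists of some $[t_k,t_l]$ and two short intervals, and
\[
I_{t_k,t_l}f=S_{k,l}F,\qquad|\mathbb I_{t_k,t_l}(f,g)-\mathbb S_{k,l}(F,G)|\le S_{k,l}(F_*G_*).
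\]
Using Chen's relation $\mathbb I_{s,t}=\mathbb I_{s,r}+\mathbb I_{r,t}+I_{s,r}f\,I_{r,t}g$, we obtain
\begin{align*}
V^p_{t_n}(If)&\le V^p_n(SF)+2q_f,\\
V^{p/2}_{t_n}(\mathbb I(f,g))&\le V^{p/2}_n(\mathbb S(F,G))+C\big(V^p_n(SF)+q_f\big)\big(V^p_n(SG)+q_g\big).
\end{align*}
This proves the bounds under $\mu$. Those under $\nu$ follow, since $[s,s+t]\subset[0,t_n]$ for $0\le s<\tau$ and $n=\lceil t/\inf\tau\rceil+1$.
\end{proof}

The next lemma, in the spirit of Calder\'on's transference principle, turns these bounds into bounds under a probability. We write $M_0=\Mp\times\{0\}$ and identify $\mup$ with $\mu|_{M_0}$.

\begin{lem}\label{lemtrans}
Let $\Lambda_{s,t}\ge0$ be functions on $\M$ that increase with the interval $[s,t]$ and satisfy $\Lambda_{s,t}\circ\f_r=\Lambda_{s+r,t+r}$. Then, for $K,t>0$,
\[
\int_{\{I_{0,t}g_*\le K\}}\Lambda_{0,t}\,g_*\,d\nu\le\frac Kt\int_\M\Lambda_{0,2t}\,d\nu .
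\]
Likewise, for the map $T$,
$\int_{\{S_n\one_{M_0}\le K\}}\Lambda_{0,n}\,d\mup\le\frac Kn\int_M\Lambda_{0,2n}\,d\mu$.
\end{lem}
\begin{proof}
Let $\Omega=\{I_{0,t}g_*\le K\}$. If $\f_s\omega\in\Omega$ with $0\le s\le t$, then $I_{s,t}g_*(\omega)\le K$. Taking the infimum of such $s$ gives $I_{0,t}(\one_\Omega g_*)\le K$ everywhere. By invariance of $\nu$,
\[
t\int_\Omega\Lambda_{0,t}\,g_*\,d\nu=\int_\M\int_0^t(\one_\Omega g_*)\circ\f_s\;\Lambda_{s,s+t}\,ds\,d\nu\le K\int_\M\Lambda_{0,2t}\,d\nu .
\]
For the map, replace integrals in time by sums and $g_*$ by $\one_{M_0}$.
\end{proof}

\section{Iterated invariance principle: proof of Theorem~\ref{thmwip}}\label{secwip}
Let $g$ be a vector with entries in $\EE_0$, and write $G=\zeta+\partial\chi$ as in Proposition~\ref{propdec}(b). Two summations by parts give
\begin{equation}\label{parts}
\mathbb I_{0,t_n}(g,g)=\mathbb S_n(\zeta,\zeta)+S_nw+S_n\zeta\otimes\chi\circ T^n-\chi\otimes S_nG,
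\end{equation}
where $w=\mathbb I_{0,\tau}(g,g)+\chi\otimes G-\zeta\otimes\chi\circ T\in L^1(\mu)$. The first term on the right has zero integral, and the last two are $O(\sqrt n)$ in $L^1(\mu)$. So the limit \eqref{Gamma} exists on $\EE_0$, and
\begin{equation}\label{Gammaw}
\bar\tau\,\Gamma(g,g)=\mu(w),\qquad\bar\tau\big(\Gamma(g,g)+\Gamma(g,g)^\top\big)=\lim_n\frac1n\int(S_nG)^{\otimes2}d\mu=\mu(\zeta\otimes\zeta).
\end{equation}
By Proposition~\ref{propvar} and Lemma~\ref{lemdense}, the limit exists on $\EE$ and is a continuous bilinear form.

\subsection{Joint convergence with the return times}
In this subsection and the next, $\E$ is the expectation under $\mup$. Let $T_0$ be the first return map to $M_0$, which preserves $\mup$ and is ergodic. Let $0=n_0<n_1<\cdots$ be the successive return times. They are stopping times for $(\mathcal F_n)$. Decomposing according to the value of $n_k$, we see that
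\begin{equation}\label{markov}
\E[\Phi\circ T_0^k\,|\,\mathcal F_{n_k}]=\E[\Phi\,|\,\mathcal F_0]\circ T_0^k .
\end{equation}
We will use Kac's formula $\E[S_{n_1}h]=\mu(h)$. Put $N=(\bar\tau\theta^2)^{-1}$, and let
\[
\mathfrak g(s)=(2s\Sigma)^{-1/2}\quad\text{if }\kappa=1,\qquad\mathfrak g(s)=(2\pi\sqrt{\det\Sigma})^{-1}\quad\text{if }\kappa=2 .
\]

\begin{lem}\label{lemgreen}
For $s>0$, $\frac1N\,\E\big[\sum_{k\ge0}e^{-s\e\bar\tau n_k}\,\big|\,\mathcal F_0\big]\to\mathfrak g(s)$ in $L^2(\mup)$ as $\e\to0$.
\end{lem}
\begin{proof}
Let $z=e^{-s\e\bar\tau}$. The sum equals $\sum_{n\ge0}z^n\one_{\{S_n\phi=0\}}$. By duality, $e^{-iu\cdot S_n\phi}$ and $(P'_u)^n\one$ have the same conditional expectation given $\xi_{-\infty}^0$. So it suffices to prove that
\[
\frac1{N(2\pi)^\kappa}\int_{\mathbb T^\kappa}(I-zP_u')^{-1}\one\,du\longrightarrow\mathfrak g(s)\one\quad\text{in }\mathcal B'.
\]
By Hypothesis~\ref{H1}, the integrand is
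\[
\one_\U(u)\frac{\Pi'_u\one}{1-z\lambda_u'}+O(1)=\one_\U(u)\,\frac{\one+O(\e+|u|)}{\bar\tau\,(s\e+\frac12\Sigma u\cdot u)}+O(1).
\]
The error terms have integral $O(|\log\e|)$ if $\kappa=1$ and $O(1)$ if $\kappa=2$, which is $o(N)$. Finally, $(2\pi)^{-\kappa}\int_\U(s\e+\frac12\Sigma u\cdot u)^{-1}du\sim\theta^{-2}\mathfrak g(s)$.
\end{proof}

By Kac's formula and Doob's inequality, $\zeta^*=\max_{n\le n_1}|S_n\zeta|$ is in $L^2(\mup)$. The variables $\zeta_{(k)}=(S_{n_1}\zeta)\circ T_0^k$ thus form a stationary ergodic sequence of martingale differences, with covariance $\mu(\zeta\otimes\zeta)$. Define
\[
\mathsf B^\e_\ell=\theta\sum_{k<\lfloor N\ell\rfloor}\zeta_{(k)},\qquad\sigma^\e_\ell=\e\bar\tau\,n_{\lfloor N\ell\rfloor},\qquad\sigma_\ell=\inf\{t>0:L_t>\ell\}.
\]
If $\kappa=1$, $\sigma$ is a stable subordinator of index $1/2$. If $\kappa=2$, it jumps from $0$ to $\infty$ at time $L_1$. In both cases it is a subordinator (killed if $\kappa=2$) with Laplace exponent $1/\mathfrak g$.

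\begin{lem}\label{lemjoint}
Under $\mup$, the pair $\big(\mathsf B^\e,(\sigma^\e_\ell)_{\ell\in\mathbb Q_+}\big)$ converges in distribution, in $D([0,\infty))\times[0,\infty]^{\mathbb Q_+}$, to $(\mathsf B,\sigma)$, with $\mathsf B$ and $\sigma$ independent.
\end{lem}
\begin{proof}
By the invariance principle for stationary ergodic martingale differences \cite[Section 18]{Bi} and \eqref{Gammaw}, $\mathsf B^\e$ converges to $\mathsf B$. The second space is compact, so the pair is tight. Let $(\mathsf B,\tilde\sigma)$ be a limit point.

By Lemma~\ref{lemgreen} and \eqref{markov}, for $s>0$,
\[
\mathfrak g(s)e^{-s\sigma^\e_\ell}+\int_0^\ell e^{-s\sigma^\e_r}dr=\E\Big[\int_0^\infty e^{-s\sigma^\e_r}dr\,\Big|\,\mathcal F_{n_{\lfloor N\ell\rfloor}}\Big]+o(1)\quad\text{in }L^2 .
\]
The left side is bounded. By monotonicity, it is a continuous function of the values of $\sigma^\e$ at the rationals of $[0,\ell]$. Also, $\mathsf B^\e$ is a martingale for the same filtration, bounded in $L^2$ for each $\ell$. Hence both $\mathsf B_\ell$ and $\mathfrak g(s)e^{-s\tilde\sigma_\ell}+\int_0^\ell e^{-s\tilde\sigma_r}dr$, $\ell\in\mathbb Q_+$, are martingales for the filtration generated by the pair $(\mathsf B,\tilde\sigma)$.

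Taking expectations shows that $e^{-s\tilde\sigma_\ell}$ has mean $e^{-\ell/\mathfrak g(s)}$, which is continuous in $\ell$. So we may extend $\tilde\sigma$ and the filtration to real times by right continuity. Integrating by parts, $e^{\ell/\mathfrak g(s)-s\tilde\sigma_\ell}$ is a martingale of finite variation. If $\mathsf a$ is the covariance of $\mathsf B$, then $e^{iy\cdot\mathsf B_\ell+\ell\,\mathsf ay\cdot y/2}$ is a continuous martingale. Their bracket vanishes, so
\[
\exp\Big(iy\cdot\mathsf B_\ell-s\tilde\sigma_\ell+\frac\ell2\,\mathsf ay\cdot y+\frac\ell{\mathfrak g(s)}\Big)
\]
is a martingale for all $y$ and all $s>0$. By successive conditioning, this property determines the finite-dimensional distributions of the pair. The independent pair $(\mathsf B,\sigma)$ has the same property, so it is the only limit point.
\end{proof}

\subsection{Proof of (b) for observables in $\EE_0$}
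The martingale $\mathbb S_{n\wedge n_1}(\zeta,\zeta)$ has a square function bounded by $\zeta^*(S_{n_1}|\zeta|^2)^{1/2}\in L^1(\mup)$. By Davis' inequality, its maximum is integrable, and so $\E[\mathbb S_{n_1}(\zeta,\zeta)]=0$. We now apply Birkhoff's theorem to $T_0$, together with Kac's formula. Almost surely, as $k\to\infty$ and uniformly in $n_k\le n<n_{k+1}$,
\begin{gather*}
|S_{n_k,n}\zeta|+|\chi\circ T^n|+G_*\circ T^n=o(\sqrt k),\qquad S_nw=k\mu(w)+o(k),\\
\sum_{i<k}\mathbb S_{n_i,n_{i+1}}(\zeta,\zeta)=o(k),\qquad\mathbb S_{n_k,n}(\zeta,\zeta)=o(k).
\end{gather*}
With \eqref{parts}, \eqref{Gammaw} and Chen's relation, this gives, uniformly in $t_{n_k}\le t<t_{n_{k+1}}$,
\begin{align*}
I_{0,t}g&=\sum_{i<k}\zeta_{(i)}+o(\sqrt k),\qquad I_{0,t}g_*=k\bar\tau+o(k),\\
\mathbb I_{0,t}(g,g)&=\sum_{i<j<k}\zeta_{(i)}\otimes\zeta_{(j)}+k\bar\tau\,\Gamma(g,g)+o(k)+o(\sqrt k)\Big|\sum_{i<k}\zeta_{(i)}\Big| .
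\end{align*}
In particular, the clock $L^\e$ shows $\ell$ when $k=N(\ell+o(1))$. Up to a time change tending to the identity and errors tending to $0$ in probability, locally uniformly, the pair $(B^\e_{0,\ell}\,g,\mathbb B^\e_{0,\ell}(g,g))$ is therefore
\[
\Big(\mathsf B^\e_\ell,\ \int_0^\ell\mathsf B^\e_{r-}\otimes d\mathsf B^\e_r+\ell\,\Gamma(g,g)\Big).
\]
We realize the convergence of Lemma~\ref{lemjoint} almost surely. The martingales $\mathsf B^\e$ are bounded in $L^2$ on compact intervals, so the stochastic integral converges in probability to $\int\mathsf B\otimes d\mathsf B$ \cite[Theorem 2.2]{KP}.

Next, $t_n\sim n\bar\tau$ almost surely. So, for rational $\ell>0$, the time $\e\,t_{n_{\lfloor N\ell\rfloor}}$ is equivalent to $\sigma^\e_\ell$, and the value of $L^\e$ at this time tends to $\ell$. For $t>0$, we have $\sigma_\ell<t$ if $\ell<L_t$ and $\sigma_\ell>t$ if $\ell>L_t$. By monotonicity, $L^\e_t\to L_t$, and the convergence is locally uniform on $J$ because $L$ is continuous. This proves (b) under $\mup$.

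Replacing $\omega$ by $\f_{h(\omega)}\omega$, with $0\le h<\infty$, replaces our processes by their increments after the real time $\e h$, that is, after the local time $\theta^2I_{0,h}g_*$. Both times tend to $0$. So the triple changes by $o(1)$ in probability, under any law for which it is tight. With $h=t_{n_1}$, this is asymptotic invariance under $T_0$. By Zweim\"uller's theorem \cite[Theorem 1]{Z}, an asymptotically invariant family that converges under $\mup$ converges under every probability absolutely continuous with respect to $\mup$. Finally, let $\omega$ have law $\PP\ll\nu$. Then $\omega=\f_h\omega'$, where $\omega'$ is the last passage of the orbit through $M_0$, and the law of $\omega'$ is absolutely continuous. Hence the convergence is strong.

\subsection{End of the proof}
We prove (a). Choose $R$, then $K$, such that each of the events $\{S<RL_1<K\}$ and $\{d\PP/d\nu\le Kg_*\}$ has probability greater than $1-\alpha/2$. Define $\e'$ by $\theta_{\e'}^2=\theta_\e^2/R$ and let $t=1/\e'$. Then $\theta^2I_{0,t}g_*=RL_1^{\e'}$ converges in distribution to $RL_1$. So the event
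\[
\Omega_\e=\{S\le\theta^2I_{0,t}g_*\le K,\ d\PP/d\nu\le Kg_*\}
\]
has probability at least $1-\alpha$ for small $\e$. On it, $V^p_S(B^\e f)\le\theta V^p_t(If)$. By Lemma~\ref{lemtrans} and Proposition~\ref{propvar},
\[
\E_\PP\big[\one_{\Omega_\e}V^p_S(B^\e f)^2\big]\le K\theta^2\,\frac{K\theta^{-2}}t\int V^p_{2t}(If)^2\,d\nu\le CK^2\|f\|_\EE^2 .
\]
The bound for $\mathbb B^\e$ is obtained in the same way.

Finally, (b) extends from $\EE_0$ to $\EE$ by (a), Lemma~\ref{lemdense}, the continuity of $\Gamma$ and the approximation theorem \cite[Theorem 3.2]{Bi}. \qed

\section{Averaging and homogenization: proofs}\label{secode}
We fix a probability $\PP\ll\nu$ and $S>0$, and we write $U^\e_tg=\theta I_{0,t/\e}\,g=B^\e_{0,L^\e_t}g$.

\subsection{Proof of Theorem~\ref{thmA}}
For a piecewise $C^1$ path $h:[0,S]\to\EE^d$, Fubini's theorem gives
\begin{equation}\label{veps}
v^\e_t(h):=\frac\theta\e\int_0^th_s\circ\f_{s/\e}\,ds=U^\e_th_0+\int_0^t\big(U^\e_t\dot h_r-U^\e_r\dot h_r\big)\,dr .
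\end{equation}
Since $L^\e_S$ is tight, Theorem~\ref{thmwip}(a) provides events $\Omega_\e$, of probability arbitrarily close to $1$ and independent of $h$, such that
\begin{equation}\label{vbound}
\E_\PP\Big[\one_{\Omega_\e}\sup_{t\le S}|v^\e_t(h)|\Big]\le C\Big(\|h_0\|_\EE+\int_0^S\|\dot h_r\|_\EE\,dr\Big).
\end{equation}

Suppose first that $h$ takes values in a finite-dimensional space. By \eqref{veps} and Theorem~\ref{thmwip}(b), $v^\e(h)$ converges in $C(J\cap[0,S])$. (For $\kappa=2$, small values of $r$ are negligible in \eqref{veps}, because the suprema of the $U^\e g$ are tight.) Given $L$, the limit is a centered Gaussian process with independent increments and covariance
\[
\int_{[0,t]}\big(\Gamma(h_s,h_s)+\Gamma(h_s,h_s)^\top\big)\,dL_s .
\]
For $\kappa=2$, $dL$ is the mass $L_1$ at $0$. By \eqref{vbound} and \cite[Theorem 3.2]{Bi}, the same holds for every $C^1$ path $h$, which we approximate by its piecewise linear interpolations. We take $h_s=f(W_s,\cdot)$. Then $v^\e=v^\e(h)$ converges to $\int_0^t\sqrt{a(W_s)}\,dB_{L_s}$ if $\kappa=1$, and to $\sqrt{a(x_0)}B_{L_1}$ if $\kappa=2$.

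The process $Y^\e=(\theta/\e)(X^\e-W)$ satisfies
\[
Y^\e_t=v^\e_t+\int_0^t\big(D\bar f(W_s)+e^\e_s\big)Y^\e_s\,ds,
\]
where, with $x_{r,s}=W_s+r(X^\e_s-W_s)$,
\[
e^\e_s=\int_0^1\big(D\bar f(x_{r,s})-D\bar f(W_s)+D_1f(x_{r,s},\f_{s/\e})\big)\,dr .
\]
The matrix $e^\e$ is bounded. By Gr\"onwall's lemma, $\sup_{[0,S]}|Y^\e|$ is tight, so $X^\e\to W$ uniformly in probability.

The points $x_{r,s}$ stay in a fixed closed ball. The image of this ball under $x\mapsto D_1f(x,\cdot)$ is compact in $\EE^{d\times d}$. Hence $\sup_{\M_m}|D_1f(x,\cdot)|\to0$ as $|m|\to\infty$, uniformly on the ball. The time spent by $\f_{s/\e}$, $s\le S$, in a given cell is $O(\e\theta^{-2}L^\e_S)$, which tends to $0$ in probability. Therefore $\int_0^S|e^\e_s|\,ds\to0$ in probability.

By Gr\"onwall's lemma again, $Y^\e$ is uniformly close in probability to the solution of $y_t=v^\e_t+\int_0^tD\bar f(W_s)y_s\,ds$. This solution has the form $v^\e_t+\int_0^tk(s,t)v^\e_s\,ds$, with a continuous kernel $k$. Since $\sup|v^\e|$ is tight, it converges to $Y$. \qed

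\subsection{Proof of Theorem~\ref{thmC}}
We use Lyons' continuity theorem in the following form.

\begin{fact}\label{factRP}
Let $(\mathsf v_j)_{j\ge0}$ be $C^3_b$ vector fields on $\R^n$ with $\|\mathsf v_j\|_{C^3}\to0$, and let $K>0$. Consider the continuous rough paths $(U,\mathbb U)$ on $[0,S]$, with values in $\ell^1(\mathbb N)\oplus\ell^1(\mathbb N^2)$, such that $V^p_S(U)+V^{p/2}_S(\mathbb U)\le K$. The rough differential equation $dz=\sum_j\mathsf v_j(z)\,dU^j$ has a unique solution. It is the classical one if $U$ is Lipschitz and $\mathbb U$ is its iterated integral. It is a uniformly continuous function of $(z_0,U,\mathbb U)$ for the uniform norms.
\end{fact}
This follows from \cite[Chapter 8, in particular Theorem 8.5]{FH}. Indeed, a common time change makes two such paths $1/p$-H\"older, and interpolation bounds their $\alpha$-H\"older distance, for $1/3<\alpha<1/p$, by a power of their uniform distance.

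Let $Y^\e=(X^\e-W)/\delta_\e$ and $z^\e=(\delta_\e,W,Y^\e)\in\R^{2d+1}$.

\emph{Step 1: expansion of $f$.} Fix a large $R$. We multiply $f$ by a cutoff in $x$ and extend it periodically. The Fourier coefficient of index $n\in\Z^d$ is $O((1+|n|)^{-d-4})$ in $\EE^d$. We attach the factor $(1+|n|)^{-7/2}$ to the sines and cosines. This gives, for $|x|\le R+R^2$,
\[
f(x,\cdot)=\sum_{j\ge1}v_j(x)\,g_j,\qquad v_j:\R^d\to\R^d,\quad\|v_j\|_{C^3}\to0,\quad\sum_j\|g_j\|_\EE<\infty .
\]
Put $\Gamma_{ij}=\Gamma(g_i,g_j)$. On this ball, $a=\sum_{i,j}(\Gamma_{ij}+\Gamma_{ji})\,v_i\otimes v_j$ and $b=\sum_{i,j}\Gamma_{ij}\,Dv_j\,v_i$. For $z=(\delta,w,y)$, let
\[
\mathsf v_0(z)=\Big(0,\ \bar f(w),\ \int_0^1D\bar f(w+r\delta y)y\,dr\Big),\qquad\mathsf v_j(z)=\big(0,\ 0,\ v_j(w+\delta y)\big).
\]
We multiply these fields by a cutoff equal to $1$ on $\{|z|\le R\}$. Until it leaves this ball, $z^\e$ coincides with the solution of
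\begin{equation}\label{zeq}
dz=\mathsf v_0(z)\,dt+\sum_{j\ge1}\mathsf v_j(z)\,dU^\e_tg_j,\qquad z_0=(\delta_\e,x_0,0).
\end{equation}

\emph{Step 2: change of time.} Let $\mathsf t^\e$ be the inverse of $t\mapsto t+L^\e_t$, and let $\mathsf l^\e(r)=r-\mathsf t^\e(r)=L^\e_{\mathsf t^\e(r)}$. These functions are nondecreasing and $1$-Lipschitz. Jointly with the processes of Theorem~\ref{thmwip}(b), they converge locally uniformly to
\[
\mathsf t(r)=\inf\{t>0:t+L_t>r\},\qquad\mathsf l(r)=r-\mathsf t(r).
\]
In the time $r$, equation \eqref{zeq} is driven by the Lipschitz path $\big(\mathsf t^\e,(B^\e_{0,\mathsf l^\e}\,g_j)_{j\ge1}\big)$ in $\ell^1$. Its iterated integrals are the time-changed $\mathbb B^\e(g_i,g_j)$ and the integrals involving $\mathsf t^\e$. On $[0,S]$, those mixing $\mathsf t^\e$ and $g_j$ have variation at most $2S\,V^p_S(B^\e g_j)$.

We sum the bounds of Theorem~\ref{thmwip}(a) over $i$ and $j$. On $\Omega_\e$, the variation norms of this rough path have bounded expectation. Deleting the components $j>k$ changes it, in these norms, by at most $C\sum_{j>k}\|g_j\|_\EE$ in expectation. By Fact~\ref{factRP}, the solution $z^{\e,k}$ of the truncated equation is uniformly close in probability to the solution of the full one, for $k$ large and uniformly in small $\e$.

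\emph{Step 3: identification of the limit.} For fixed $k$, the truncated rough path converges in distribution for the uniform norm. This follows from Theorem~\ref{thmwip}(b), the integrals involving $\mathsf t^\e$ being Stieltjes integrals against $1$-Lipschitz functions. Its variation norms are tight. By Fact~\ref{factRP}, $z^{\e,k}$ converges to the solution $z^k$ driven by $\mathsf t$ and $(\mathsf B,\mathbb B)\circ\mathsf l$.

We condition on $L$. Then $\mathsf B\circ\mathsf l$ is a continuous martingale, and $z^k$ is adapted. The rough integral defining $z^k$ is the limit of Riemann sums corrected by the terms $D\mathsf v_j\,\mathsf v_i\,\mathbb B^{ij}$. In these terms, the It\^o part of $\mathbb B$ gives sums of martingale differences that tend to $0$ in $L^2$, and the part $\ell\,\Gamma_{ij}$ gives a drift. So $z^k$ is the It\^o diffusion with generator
\[
\mathsf t'(r)\,\mathsf v_0\cdot\nabla+\mathsf l'(r)\sum_{1\le i,j\le k}\Gamma_{ij}\,(\mathsf v_i\cdot\nabla)(\mathsf v_j\cdot\nabla).
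\]
As $k\to\infty$, the coefficients converge in $C^2_b$. A nonnegative $C^2_b$ matrix field has a Lipschitz square root \cite[Theorem 5.2.3]{SVa}. So, by Gr\"onwall's lemma, $z^k$ converges in law to the diffusion with $k=\infty$. By \cite[Theorem 3.2]{Bi}, this diffusion is the limit of the time-changed solution of \eqref{zeq}.

Let $\delta=\lim\delta_\e\in\{0,1\}$. Until the exit from $\{|z|\le R\}$, the limit has $w=W_{\mathsf t}$ and, in law,
\begin{equation}\label{ylim}
dy=\Big(\int_0^1D\bar f(w+s\delta y)\,ds\Big)y\,d\mathsf t+\delta\,b(w+\delta y)\,d\mathsf l+\sqrt{a(w+\delta y)}\,dB_{\mathsf l},\qquad y_0=0 .
\end{equation}
This equation does not explode. Letting $R\to\infty$, we find that $(Y^\e\circ\mathsf t^\e,L^\e)$ converges to $(y,L)$. Hence $Y^\e$ converges in $C(J)$ to $(y_{t+L_t})_t$.

For $\kappa=1$, \eqref{ylim} becomes the equation of $Y$ if $\delta=0$, and that of $X-W$ if $\delta=1$. For $\kappa=2$, we have $\mathsf l(r)=\min(r,L_1)$ and $\mathsf t(r)=(r-L_1)^+$. So $y$ first diffuses during the time $L_1$, with $w=x_0$, and then solves an ordinary differential equation. These are the announced limits. \qed

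\section{Necessity of finite energy: proof of Theorem~\ref{thmB}}\label{secnec}
The implication (i)$\Rightarrow$(ii) is a case of Theorem~\ref{thmA}, and (ii)$\Rightarrow$(iii) is clear. Assume (iii). No moment bound on $S_nF$ is available, so we recover covariances from characteristic functions, as in the method of Stein and Tikhomirov \cite{Ti}.

We take $\U$ so small that it contains no difference of two distinct points at which the spectral radius of $P_u$ is $1$. A \emph{test function} is a function $\psi:\Z^\kappa\to\R$, viewed as a function on $M$, with $\hat\psi\in C_c^\infty(\U\setminus\{0\})$. We set $\|\psi\|_*^2=\int|\hat\psi(u)|^2|u|^{-2}du$. Note that $\psi$ is associated with the function $\psi/\tau$ on $\M$, and that $\|\psi/\tau\|_\EE\le C\|\psi\|_*$.

\begin{lem}\label{lemthree}
Let $\psi$ be a test function and $j\ge1$. If $\Phi_-$ is $\mathcal F_{-j}$-measurable, $\Phi_+$ is $\mathcal G_j$-measurable and $|\Phi_\pm|\le1$, then $|\int\Phi_-\,\psi\,\Phi_+\,d\mu|\le C_\psi\,j^{-3}$.
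\end{lem}
\begin{proof}
By martingale convergence, we may assume that $\Phi_-$ depends only on $Z_{-j}$ and $\xi_{-j-l}^{-j}$ for some $l$. By Fourier inversion, the integral over $\{Z_{-j}=m,\ Z_j=m'\}$ equals
\[
\frac1{(2\pi)^{2\kappa}}\iint e^{i(u'\cdot m-u\cdot m')}\,\hat\psi(u-u')\;\mu_\Delta\big(\Phi_+^{m'}\,P_u^jP_{u'}^jP^l\Phi_-^m\big)\,du\,du' .
\]
Here $\Phi_-^m$ is $\xi_0^l$-measurable, $\Phi_+^{m'}$ is $\xi_0^\infty$-measurable, and both are bounded by $1$. By Hypothesis~\ref{H1}(a), $\|P^l\Phi_-^m\|_{\mathcal B}\le C$. On the compact set $\{u-u'\in\operatorname{supp}\hat\psi\}$, the product of the spectral radii of $P_u$ and $P_{u'}$ is less than $1$. By submultiplicativity and compactness, $\|P_u^j\|\,\|P_{u'}^j\|$ decays exponentially, uniformly on this set.

There are $O(j^{2\kappa})$ possible pairs $(m,m')$ with $|m|\le(1+\|\phi\|_\infty)j$. For the other pairs we have $|Z_0|>j$, so together they contribute at most $\sum_{|n|>j}|\psi(n)|=O(j^{-3})$.
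\end{proof}

Let $j'=\lfloor j/2\rfloor$. For $i\ge j$, the function $F\circ T^i$ is uniformly within $C\beta^{i-j'}$ of the $\mathcal G_{j'}$-measurable function $(E_{i-j'}F)\circ T^i$. In the same way, $F\circ T^{-i-1}$ is within $C\beta^{i-j'}$ of an $\mathcal F_{-j'}$-measurable function. By Lemma~\ref{lemthree}, the series
\[
\GK(F,\psi)=\sum_{j\in\Z}\int\psi\;F\circ T^j\,d\mu
\]
therefore converges absolutely.

Fix $y\in\R$ and set $H=iy\theta F-\theta^2\one_{M_0}-\e$. Define
\[
\Psi_+=\e\sum_{n\ge1}e^{S_nH},\qquad\Psi_-=\theta^2\sum_{k\ge0}\one_{M_0}\circ T^{-k}\,e^{S_{-k,0}H}.
\]
For small $\e$, both functions are bounded by $2$. For $w\in L^1(\mu)$, invariance of $\mu$ gives
\begin{equation}\label{bracket}
\langle w\rangle:=\int\Psi_-\,w\,\Psi_+\,d\mu=\theta^2\e\sum_{n\ge1}\E_{\mup}\big[S_nw\;e^{S_nH}\big].
\end{equation}

\begin{lem}\label{lemstein}
For every test function $\psi$, as $\e\to0$,
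\[
\theta^{-1}\langle\psi\rangle=iy\,\GK(F,\psi)\,\langle\one_{M_0}\rangle+o(1).
\]
\end{lem}
\begin{proof}
We have $\Psi_+=e^H(\e+\Psi_+\circ T)$ and $\Psi_-=\theta^2\one_{M_0}+(e^H\Psi_-)\circ T^{-1}$. Since $F$ is bounded and $\e\le\theta^2$, it follows that, uniformly on $M$,
\begin{equation}\label{rec}
\Psi_+=(1+iy\theta F)\,\Psi_+\circ T+O(\theta^2),\qquad\Psi_-=\big((1+iy\theta F)\Psi_-\big)\circ T^{-1}+O(\theta^2).
\end{equation}
So every weak-$*$ limit point of $\Psi_-\Psi_+$ in $L^\infty(\mu)$ is invariant, hence constant. Thus
\begin{equation}\label{erg}
\langle w\rangle=\mu(w)\,\langle\one_{M_0}\rangle+o(1)\qquad\text{for every }w\in L^1(\mu).
\end{equation}
Put $w_j=\psi\,(F\circ T^j+F\circ T^{-j-1})$ and
\[
\alpha_j=\int\Psi_-\circ T^{-j}\;\psi\;\Psi_+\circ T^j\,d\mu,\qquad\tilde\alpha_j=\int\Psi_-\circ T^{-j-1}\;w_j\;\Psi_+\circ T^{j+1}\,d\mu .
\]
In these integrals, we replace each $F\circ T^i$ and $F\circ T^{-i-1}$, $i\ge j$, by its approximation described above. This costs $O(\beta^{j/2})$. Lemma~\ref{lemthree} then gives $|\alpha_j|+|\tilde\alpha_j|\le C(1+j)^{-3}$, uniformly in $\e$.

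By \eqref{rec}, $\alpha_j-\alpha_{j+1}=iy\theta\tilde\alpha_j+O(\theta^2)$, uniformly in $j$. Summing over $0\le j<\theta^{-1/2}$, we get
\[
\langle\psi\rangle=\alpha_0=iy\theta\sum_{0\le j<\theta^{-1/2}}\tilde\alpha_j+O(\theta^{3/2}).
\]
For fixed $j$, \eqref{rec} and \eqref{erg} give $\tilde\alpha_j=\mu(w_j)\langle\one_{M_0}\rangle+o(1)$. Since $\sum_{j\ge0}\mu(w_j)=\GK(F,\psi)$, we conclude by dominated convergence.
\end{proof}

\begin{lem}\label{lemGK}
There is a constant $C$ such that $|\GK(F,\psi)|\le C\|\psi\|_*$ for every test function $\psi$.
\end{lem}
\begin{proof}
Let $l_n=\theta^2S_n\one_{M_0}$. By Lemma~\ref{lemtrans} and Proposition~\ref{propvar},
\[
\E_{\mup}\big[\theta^2|S_n\psi|^2e^{-l_n}\big]=\int_0^\infty e^{-K}\,\E_{\mup}\big[\theta^2|S_n\psi|^2\one_{\{l_n\le K\}}\big]\,dK\le C\|\psi\|_*^2 .
\]
By \eqref{bracket} and the Cauchy--Schwarz inequality, $\theta^{-1}|\langle\psi\rangle|\le C\|\psi\|_*$. In view of Lemma~\ref{lemstein}, it remains to find $y\ne0$ such that $\liminf_{\e\to0}|\langle\one_{M_0}\rangle|>0$. We have
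\[
\langle\one_{M_0}\rangle=\e\sum_{n\ge1}e^{-\e n}\,\E_{\mup}\big[l_ne^{-l_n}e^{iy\theta S_nF}\big].
\]
By Lemma~\ref{lemjoint}, $l_{\lfloor t/\e\rfloor}$ converges in distribution to $L_{\bar\tau t}/\bar\tau>0$ for $t>0$. So, for $y=0$, this quantity has a positive limit. For general $y$ and any $K>0$, it differs from its value at $y=0$ by at most
\begin{equation}\label{abel}
|y|K+2\e\sum_{n\ge1}e^{-\e n}\,\mup(\theta|S_nF|>K).
\end{equation}
For $t_n\le t<t_{n+1}$, we have $|I_{0,t}f-S_nF|\le C$ and $n+1>t/\sup\tau$. Such an interval has length at least $\inf\tau$. So, for small $\e$, the second term in \eqref{abel} is at most
\[
C\int_0^\infty e^{-s/\sup\tau}\,\mup\big(\theta_\e|I_{0,s/\e}f|>K-1\big)\,ds .
\]
Since $f$ is bounded, (iii) also holds under $\mup$. Moreover, $\theta_\e/\theta_{\e/s}$ has a finite limit for each $s>0$. By dominated convergence, the upper limit of the last integral as $\e\to0$ tends to $0$ as $K\to\infty$. We choose $K$ large, and then $y\neq0$ small.
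\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmB}]
Let $F_0(\omega,m)=\bar\tau c_m(f)$. The function $f-F_0/\tau$ has zero cell integrals, so it belongs to $\EE$. By Proposition~\ref{propvar},
\[
|\GK(F-F_0,\psi)|=\lim_n\frac1n\Big|\int S_n(F-F_0)\,S_n\psi\,d\mu\Big|\le C\|\psi\|_* .
\]
With Lemma~\ref{lemGK}, we get $|\GK(F_0,\psi)|\le C\|\psi\|_*$, and this extends to complex $\psi$ by linearity. By Plancherel's identity,
\[
\GK(F_0,\psi)=\frac1{(2\pi)^\kappa}\int_\U\hat F_0(u)\,\hat\psi(-u)\,\mathsf s(u)\,du,
\]
where
\[
\mathsf s(u)=\sum_{j\in\Z}\mup(\K_u^j\one)=2\operatorname{Re}\mu_\Delta\big((I-P_u)^{-1}\one\big)-1 .
\]
The series converges locally uniformly on $\U\setminus\{0\}$. Since $C_c^\infty(\U\setminus\{0\})$ is dense in $L^2(\U,|u|^{-2}du)$, duality gives $|u|\,\mathsf s(u)\hat F_0(u)\in L^2(\U)$. By \eqref{resolv}, $\mathsf s(u)\sim4/(\bar\tau\,\Sigma u\cdot u)$ as $u\to0$. Hence $\hat F_0(u)/|u|$ is square integrable, that is, $\En(f)<\infty$.

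This also completes the proof of Theorem~\ref{thmgen}.
\end{proof}

\end{document}
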